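\documentclass[10pt,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{A natural electroweak scale in $R^2$/Higgs inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loops of the Starobinsky scalaron, of mass $M\simeq3\times10^{13}$ GeV, shift the Higgs mass squared by terms of order $M^4/M_P^2$. The resulting fine tuning has been put at one part in $10^8$, or one part in $10^{3-4}$ in a scale invariant extension, and it has since been proposed that a conformally coupled Higgs avoids it. We calculate the leading correction at conformal coupling. It is a four-loop effect of the trace anomaly and, with the usual Jordan frame subtraction scale, it enforces a tuning of about one part in $3\times10^5$ or worse for every value of the non-minimal coupling. If instead the subtraction scale respects the scale symmetry of the $R^2$ term, the $M^4/M_P^2$ terms vanish at conformal coupling to all orders in the Standard Model couplings. We calculate the leading remainder, due to graviton exchange at two loops, and find $\delta m_H^2\simeq(280\GeV)^2$, a tuning of one part in ten. We discuss vacuum stability, reheating and the dilaton abundance in this regime.
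\end{abstract}

\maketitle

\section{Introduction}

In Starobinsky's model \cite{Starobinsky} inflation is driven by the scalaron, the scalar degree of freedom carried by an $R^2$ term. The observed perturbations fix its mass, $M$, some eleven orders of magnitude above the electroweak scale. Even if power divergences are disregarded \cite{Bardeen,Farina}, such a state makes the Higgs mass squared run logarithmically at a rate of order $M^4/16\pi^2M_P^2$, where $M_P=2.44\times10^{18}$ GeV.

Ferreira, Hill, Noller and Ross \cite{FHNR}, using the one-loop results of \cite{HillRoss}, concluded that the non-minimal coupling $\alpha_H$ of the Higgs must be tuned to zero to one part in $10^8$, or to one part in $10^{3-4}$ in a scale invariant extension. The one-loop result of Salvio and Strumia \cite{Agravity} also vanishes at the conformal value $\alpha_H=1$, which is stable under one-loop Standard Model (SM) running. Refs.~\cite{deBoer,Garces} use this zero to argue that Starobinsky inflation can be natural. Conformal coupling is known to be disturbed at higher orders \cite{JackOsborn,Agravity2} (see also \cite{Kamada}), but to our knowledge the effect on the Higgs mass has not been calculated. In the opposite direction, Catinari et al.~\cite{Catinari} argue that an inflaton heavier than about $10^{11}$ GeV is unnatural even if it couples to the SM only through gravitons.

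Here we go beyond one loop and obtain two results. First, with the usual definition of the quantum theory, conformal coupling is not enough: the trace anomaly leaves a tuning of about one part in $3\times10^5$ at best. Second, the same classical action, renormalised so as to preserve the scale symmetry of the $R^2$ term, needs a tuning of only one part in ten.

Several ingredients are taken from earlier work. The scale invariant subtraction is that of \cite{Englert,ShapoZen}, known as prescription I in Higgs inflation \cite{BMS}. Position dependent couplings were developed in \cite{JackOsborn,Osborn}. The radiative stability of decoupled sectors is discussed in \cite{Foot}, and Ref.~\cite{deGouvea} estimated a three-loop gravitational correction of order $M^6/M_P^4$ for a minimally coupled Higgs. What we add is the four-loop term and the bound it implies, eqs(\ref{second}) and (\ref{bound}), the two-loop gravitational term, eq(\ref{main}), and the conclusion that $R^2$/Higgs inflation has a nearly natural realisation.

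Section \ref{model} sets out the model and our measure of tuning, and Section \ref{scale} describes the role of scale symmetry. The fine tuning is calculated in Section \ref{FT}. We then turn to vacuum stability in Section \ref{VS}, reheating in Section \ref{RH} and the dilaton abundance in Section \ref{DA}.

\section{The $R^2$/Higgs model}\label{model}

With signature $(-+++)$ and Higgs doublet $\cH$, the action is
\be
S=\int\sqrt{-g}\left[\frac{M_P^2}{2}R+\frac{R^2}{6f_0^2}-\Lambda-|D\cH|^2-\Big(m_H^2+\frac{\alpha_H}{6}R\Big)|\cH|^2-\lambda|\cH|^4+\dots\right],
\label{Jordan}
\ee
where the dots stand for the gauge and fermion terms of the SM. With an auxiliary field $\Omega$ the first two terms become $\frac12M_P^2\Omega^2R-\frac38f_0^2M_P^4(\Omega^2-1)^2$. We define
\be
\bar g_{\mu\nu}=\Omega^2g_{\mu\nu},\qquad \Omega=e^{\sigma},\qquad \sigma=\frac{\chi}{\sqrt6M_P},\qquad M^2=\frac12f_0^2M_P^2,
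\ee
and rescale the matter fields by their Weyl weights. Unlike \cite{FHNR} we do not include the Higgs in $\Omega$. Using $R=e^{2\sigma}[\bar R+6\bar\Box\sigma-6(\partial\sigma)^2]$ gives
\begin{align}
S={}&\int\sqrt{-\bar g}\left[\frac{M_P^2}{2}\bar R-\frac12(\partial\chi)^2-\frac34M^2M_P^2\big(1-e^{-2\sigma}\big)^2-\Lambda e^{-4\sigma}\right]+S_{\rm SM}[\bar g]\nonumber\\
&-\int\sqrt{-\bar g}\,\Big[m_H^2e^{-2\sigma}+b\,\bar\Box\sigma+c\,(\partial\sigma)^2\Big]|\cH|^2 .
\label{Einstein}
\end{align}
Here $S_{\rm SM}$ is the massless SM action, including the term $-\frac16\alpha_H\bar R|\cH|^2$, and classically $b=-c=\alpha_H-1$.

\subsection{Inflation and the measure of tuning}

For $R^2$ driven inflation the scalar amplitude, with $N_*\simeq51$ e-foldings, requires $M\simeq1.3\times10^{-5}M_P$. If the Higgs takes part in inflation $M$ is larger \cite{FHNR}, which only increases the tuning. We will need
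\be
L\equiv\ln\frac{M_P}{M}=11.25,\qquad K\equiv\frac{M^4}{48\pi^2M_P^2}=3.6\times10^{14}\GeV^2,\qquad \frac{M^6}{(16\pi^2)^2M_P^4}=1.15\times10^3\GeV^2 .
\label{numbers}
\ee

As in \cite{FHNR} we treat the model as an effective theory below $M_P$, with no spin two ghost, and leave power divergences and Planck scale thresholds to the ultraviolet completion. The constant $\Lambda$ is adjusted to make the vacuum flat, and this adjustment is not counted. The electroweak tuning is one part in
\be
\Delta=\max_{M\le\mu\le M_P}\frac{|m_H^2(\mu)|}{m_h^2/2},\qquad m_h^2/2=7.8\times10^3\GeV^2,
\label{Delta}
\ee
where $m_H^2(\mu)$ is the running mass parameter in the action.

Ref.~\cite{FHNR} instead compares the radiative shift of $\alpha_H$ with its allowed range. That ratio is of order $\Delta$ when the mass correction is linear in $\alpha_H$, and of order $\sqrt\Delta$ when it is quadratic. The figure $10^{3-4}$ refers to a quadratic correction and so corresponds to $\Delta\sim10^{6-8}$.

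\section{Scale symmetry in the $R^2$/Higgs model}\label{scale}

\subsection{The subtraction scale}

The quantum theory is specified only once we say how the subtraction scale depends on the fields. In the Jordan frame we take
\be
\mu_J=\mu\,\Omega^{1-\kappa}.
\ee
The usual choice is $\kappa=1$. For $\kappa=0$ the scale follows the effective Planck mass \cite{ShapoZen,BMS}.

In $d=4-2\varepsilon$ dimensions write the coefficient of $R|\cH|^2$ as $\frac{d-2}{4(d-1)}+\frac16(\alpha_H-1)$. For $\alpha_H=1$ and $m_H=0$ the matter action is then Weyl invariant except for the powers of $\mu_J^\varepsilon$ in the bare couplings. Passing to $\bar g_{\mu\nu}$ replaces $\mu_J$ by $\mu_J/\Omega=\mu e^{-\kappa\sigma}$. Equivalently, the subtraction scale is the constant $\mu$ and the dimensionless SM couplings in eq(\ref{Einstein}) depend on position:
\be
g^I(x)=g^I\big(\mu e^{\kappa\sigma(x)}\big)=g^I+\kappa\beta^I\sigma(x)+\dots
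\label{local}
\ee
This is the coupling of the scalaron to the trace anomaly.

Position dependent couplings require extra counterterms. We show in Section \ref{anomaly} that at one loop those involving the Higgs have the form $\varepsilon^{-1}\partial g^I\partial g^J|\cH|^2$. Since $\partial g^I=\kappa[\beta^I+O(\varepsilon)]\partial\sigma$, they first affect $b$ and $c$ at two-loop order. Writing $\ell$ for an SM loop factor,
\be
b=(\alpha_H-1)+O(\ell^2),\qquad c=-(\alpha_H-1)+O(\ell^2).
\label{bc}
\ee
We renormalise the matter loops at fixed $\sigma$ and then integrate over $\sigma$ with the four dimensional couplings of eq(\ref{local}), using modified minimal subtraction in both steps. This leaves no scalaron couplings of order $\varepsilon$, which would give spurious finite thresholds.

Now consider the scale transformation $g_{\mu\nu}\to e^{-2\epsilon}g_{\mu\nu}$, $\Omega\to e^{\epsilon}\Omega$, with the matter fields scaled by their dimensions. In eq(\ref{Jordan}) it is broken only by the dimensionful parameters $M_P^2$, $m_H^2$ and $\Lambda$. In the variables of eq(\ref{Einstein}) it is the shift $\sigma\to\sigma+\epsilon$ that makes the inflationary plateau flat. By eq(\ref{local}), SM loops respect it if and only if $\kappa=0$.

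Different values of $\kappa$ define different quantum theories with the same classical action. They differ by the Planck suppressed operators in eq(\ref{local}), and the symmetry selects one of them.

\subsection{The extension with a dynamical Planck mass}\label{ext}

The scale invariant extension of \cite{FHNR} replaces $M_P^2$ in eq(\ref{Jordan}) by $-\alpha_\phi\phi^2/6$ and $\Lambda$ by a $\phi^4$ term, where $\phi$ is a new scalar. The Higgs couplings in eq(\ref{Einstein}) are unchanged, while the potential becomes
\be
V=\frac38f_0^2M_P^4\Big(1+\frac{\alpha_\phi\phi^2e^{-2\sigma}}{6M_P^2}\Big)^2=\frac14f_0^2M_P^2\big(\chi-\sqrt{-\alpha_\phi}\,\delta\phi\big)^2+\dots
\ee
The heavy state has mass squared $(1-\alpha_\phi)f_0^2M_P^2/2$ and residue $1/(1-\alpha_\phi)$ in the $\chi$ propagator. The other state is the massless dilaton, whose loops are scaleless. At fixed $f_0$ the one-loop result below is therefore multiplied by $1-\alpha_\phi$. Inflation requires $|\alpha_\phi|\ll1$, and in this limit $\mu_J\propto\phi$ corresponds to $\kappa=1$ and $\mu_J\propto\Omega$ to $\kappa=0$. The two models can thus be treated together.

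\section{Fine tuning and phenomenology}

\subsection{Fine tuning}\label{FT}

\subsubsection{Terms of order $M^4/M_P^2$}

We work in Euclidean space, with $\int_p=\int d^dp/(2\pi)^d$, $D_p=p^2+M^2$ and $A=\int_pD_p^{-1}$. Each graviton or $\sigma$ propagator costs a factor $1/M_P^2$, and SM loops contain no large scale. At order $M^4/M_P^2$ there are therefore three kinds of contribution to the Higgs self energy.

(i) A graviton ends on a scalaron loop. The loop is proportional to $\delta_{\mu\nu}$ and is cancelled by $\Lambda$ when the vacuum is flat, so this contribution vanishes.\footnote{This is the term retained in \cite{Catinari}, on the ground that $\Lambda$ cannot cancel a momentum dependent quantity. The momentum dependence, however, belongs to the Higgs vertex and the graviton propagator. These multiply the sum of the loop and the $\Lambda$ vertex, which is zero. Equivalently, the term is $\alpha_H\langle\bar R\rangle/6$.}

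(ii) A $\sigma$ line ends on a tadpole, or closes on itself at a vertex without derivatives. Since $b$ and $c$ multiply derivatives of $\sigma$, this only rescales $m_H^2$ and the $g^I$ by relative amounts $M^2/M_P^2$.

(iii) A $\sigma$ line closes on the vertex $c$, or joins two of the vertices $b$ and $\kappa\beta^I$.

Only (iii) gives an additive correction. At one loop
\be
\delta m_H^2=\frac{1}{6M_P^2}\int_k\frac{c\,k^2-b^2k^4/k^2}{k^2+M^2}=(b^2-c)\frac{M^2A}{6M_P^2}\;\to\;-(b^2-c)\,K\Big(\ln\frac{\mu}{M}+\frac12\Big).
\label{oneloop}
\ee
A diagram with a vertex $\kappa\beta^I$ needs at least one further SM loop. With a dot denoting the derivative with respect to $t=\ln(\mu/M)$, it follows that
\be
\dot m_H^2=\gamma_mm_H^2+KB,\qquad B=b^2-c+O\big(\ell c,\ \ell b^2,\ \kappa\ell^2b,\ \kappa^2\ell^3\big).
\label{master}
\ee
Here $16\pi^2\gamma_m=12\lambda+6y_t^2-\frac92g_2^2-\frac32g_Y^2$ at one loop, which gives $\gamma_m\simeq-4\times10^{-3}$ between $M$ and $M_P$.

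To lowest order $B=\alpha_H(\alpha_H-1)$, in agreement with \cite{Agravity}. In the same normalisation Refs.~\cite{FHNR,HillRoss} have $\alpha_H(\alpha_H-3)$ for the original model and $\alpha_H(\alpha_H-\alpha_\phi)(1-\alpha_\phi)$ for the extension. Both differences come from tadpoles. In their variables the Higgs mass squared of the original model contains $\alpha_HM^2\chi/\sqrt6M_P$, and the one-loop shift $\langle\chi\rangle=3A/\sqrt6M_P$ adds $3\alpha_H$. In both models the vacuum energy $V_1=M^2A/4$ must also be cancelled, which removes a mass squared $2\alpha_HV_1/3M_P^2$. Then
\begin{align}
\alpha_H(\alpha_H-3)+3\alpha_H-\alpha_H&=\alpha_H(\alpha_H-1),\nonumber\\
\alpha_H(\alpha_H-\alpha_\phi)(1-\alpha_\phi)-\alpha_H(1-\alpha_\phi)^2&=\alpha_H(\alpha_H-1)(1-\alpha_\phi),
\end{align}
as expected from Section \ref{ext}. In a flat vacuum the extension has no double zero at $\alpha_H=0$.

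\subsubsection{The usual subtraction scale}\label{anomaly}

To see whether $B$ can stay small we need the running of $c$. This follows from the one-loop divergences of the SM with position dependent couplings.

The classical action with such couplings is Weyl invariant at $\alpha_H=1$, and hence so are its one-loop divergences, up to terms that vanish by the field equations. Let $h$ be a real component of $\cH$. At order $h^2$ the invariants are $f(g)\,h(\Box-R/6)h$, which is a wave function renormalisation, and $f_{IJ}(g)\,h^2\partial g^I\partial g^J$. There is no independent term $h^2\Box g^I$. We can therefore extract $f_{IJ}$ in flat space with constant $h$.

Integrate out momenta between $\mu$ and $\mu_0$. The quartic coupling gives no derivative term at order $h^2$. A Dirac fermion of mass $m(x)$ gives the standard term
\be
\delta\mathcal L=\frac{1}{8\pi^2}(\partial m)^2\ln\frac{\mu_0}{\mu}.
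\label{fermion}
\ee
For a gauge boson write the kinetic term as $\frac14(1+u)F^2$, with $u=-2\,\delta\ln g$ to first order, and use Landau gauge. The vertex $u(k)\,(p\cdot q\,\delta_{\mu\nu}-q_\mu p_\nu)$, with $q=p+k$, is transverse. The term of order $m_V^2u^2$ in the effective action is
\be
\frac{m_V^2}{2}\int_k|u(k)|^2\int_p\frac{2(p\cdot q)^2+p^2q^2}{p^4q^2}
=\frac{m_V^2}{2}\int_k|u(k)|^2\int_p\left[\frac{3}{p^2}-2\,\frac{p^2k^2-(p\cdot k)^2}{p^4q^2}\right].
\ee
The logarithmically divergent part of the bracket averages to $-3k^2/2p^4$. Since $m_V\propto g$, this gives\footnote{As a check, a massive vector multiplet of $N=1$ supersymmetry contains one vector and one Dirac fermion, so eqs(\ref{fermion}) and (\ref{vector}) give the coefficient $1-3=-2$. The same coefficient follows from its one-loop K\"ahler potential, $-m_V^2\ln(\mu_0/\mu)/8\pi^2$ \cite{Brignole}, on setting $m_V^2\propto g^2=1/(s+\bar s)$ with $s$ a chiral superfield.}
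\be
\delta\mathcal L=-\frac{3}{8\pi^2}(\partial m_V)^2\ln\frac{\mu_0}{\mu}.
\label{vector}
\ee

The SM has three colours of top quark with $m=y_th/\sqrt2$, three vectors with $m_V=g_2h/2$ and one with $m_V=g_Yh/2$. Mixing between the neutral vectors does not enter at order $h^2$. The coefficient of $|\cH|^2$ therefore runs with the source term $[-6(\partial y_t)^2+9(\partial g_2)^2+3(\partial g_Y)^2]/16\pi^2$. Inserting eq(\ref{local}),
\be
\dot b=\gamma_mb+O(\kappa\ell^3),\qquad \dot c=\gamma_mc-\kappa^2E+O(\kappa^2\ell^4),\qquad
E=\frac{6\beta_{y_t}^2-9\beta_{g_2}^2-3\beta_{g_Y}^2}{16\pi^2}.
\label{bcRG}
\ee

Near the conformal zero of $B$, eq(\ref{bc}) implies that both $b$ and $c$ are $O(\ell^2)$. Eqs(\ref{master}) and (\ref{bcRG}) then give $\dot B=\gamma_mB+\kappa^2E+O(\ell^4)$. With $Z=\exp\int_0^t\gamma_m\,dt'$ we obtain, at leading order,
\be
Z\,\frac{d^2}{dt^2}\Big(\frac{m_H^2}{Z}\Big)=\kappa^2KE=\frac{\kappa^2M^4}{(16\pi^2)^2M_P^2}\big(2\beta_{y_t}^2-3\beta_{g_2}^2-\beta_{g_Y}^2\big).
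\label{second}
\ee
This is of four-loop order. It does not involve the two-loop terms in eq(\ref{bc}), which only move the zero of $B$.

To evaluate it we use $16\pi^2\beta_{y_t}=y_t(\frac92y_t^2-8g_3^2-\frac94g_2^2-\frac{17}{12}g_Y^2)$ and $16\pi^2\beta_{g_i}/g_i^3=(\frac{41}{6},-\frac{19}{6},-7)$ for $(g_Y,g_2,g_3)$. One-loop running from the Planck scale couplings of \cite{Buttazzo} gives
\be
\begin{array}{c|cccc|c}
\mu & y_t & g_3 & g_2 & g_Y & (16\pi^2)^3E\\ \hline
M & 0.463 & 0.571 & 0.543 & 0.426 & 5.3\\
\sqrt{MM_P} & 0.424 & 0.529 & 0.525 & 0.446 & 2.9\\
M_P & 0.391 & 0.496 & 0.510 & 0.469 & 1.3
\end{array}
\label{table}
\ee
so $E$ is positive throughout. The factor $Z$ stays within about 5\% of unity and we drop it.

A choice of $\alpha_H$ fixes the slope of $m_H^2(t)$ at one point but cannot remove its curvature. Any function satisfies
\be
F(0)+F(L)-2F(L/2)=\int_0^L\min(t,L-t)\,\ddot F\,dt,
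\ee
and the left side is at most $4\max|F|$ in magnitude. The average of $E$ with this weight, interpolating eq(\ref{table}) quadratically, is $\bar E=7.5\times10^{-7}$. Hence for $\kappa=1$
\be
\max|m_H^2|\ \geq\ \frac{KL^2\bar E}{16}\simeq2\times10^9\GeV^2,\qquad \Delta\gtrsim3\times10^5 .
\label{bound}
\ee

Other values of $\alpha_H$ do worse. If $|B|\gg\bar EL$ over the whole range then $\max|m_H^2|\sim KL|B|$, which exceeds eq(\ref{bound}). Near the other zero, $\alpha_H=0$, we have $\dot B\simeq\gamma_m$ and the same argument gives $\Delta\gtrsim10^9$. Thus eq(\ref{bound}) holds for every $\alpha_H$. In particular it applies to the scalaron contribution in the semi-conformal regime of \cite{deBoer,Garces}.

For later use, the boundary condition $b=c=0$ at $M_P$ gives
\be
m_H^2(M)-m_H^2(M_P)\simeq\kappa^2K\int_0^LtE\,dt\simeq1.3\times10^{10}\,\kappa^2\GeV^2 .
\label{kappa}
\ee

\subsubsection{The scale invariant subtraction scale}\label{natural}

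Now take $\kappa=0$ and $\alpha_H=1$ in eq(\ref{Jordan}), so that $b=c=0$. Apart from the term proportional to $m_H^2$, the regulated matter action does not contain $\sigma$, and so neither do the counterterms generated by matter loops. These loops can move the coefficient of $\bar R|\cH|^2$ away from its conformal value, but that operator does not involve the scalaron. Hence $\kappa=b=c=0$ is preserved to all orders in the SM couplings. There are then no diagrams of type (iii), and {\it the correction of order $M^4/M_P^2$ vanishes to all orders in the SM couplings}.

The two sectors now communicate only through gravitons. The first additive correction is of order $M^6/M_P^4$ and arises at two loops, from a scalaron loop inserted in a graviton line. We calculate it from the effective potential, keeping the coefficient $\alpha_H$ of $\bar R|\cH|^2/6$ general.

A constant background $h$ has two effects. It replaces $M_P^2$ by $M_P^2-\alpha_Hh^2/6$ in the graviton propagator, and it induces the mixing $\frac16\alpha_Hh\,\delta h\,\bar R$. The scalaron couples to the graviton through
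\be
\tau_{\mu\nu}=p_\mu q_\nu+q_\mu p_\nu-\delta_{\mu\nu}(p\cdot q+M^2),\qquad k=p-q .
\ee
Seagull diagrams are scaleless, as are terms in which $D_p$ or $D_q$ cancels. We may therefore set $p^2=q^2=-M^2$ and $p\cdot q=-M^2-k^2/2$ in numerators. With $\tau=\tau_{\mu\mu}$ this gives
\be
\tau=\frac{d-2}{2}k^2-2M^2,\qquad \tau_{\mu\nu}\tau_{\mu\nu}=4M^4+\frac{d-2}{4}k^4 .
\ee
The integrals required are
\be
\int_{p,q}\frac{1}{D_pD_q}=A^2,\qquad \int_{p,q}\frac{k^2}{D_pD_q}=-2M^2A^2,\qquad I\equiv\int_{p,q}\frac{1}{k^2D_pD_q}=-\frac{d-2}{2(d-3)}\frac{A^2}{M^2}.
\ee
The last follows from $\int_{p,q}\partial_{p}\cdot[k/(k^2D_pD_q)]=0$, which gives $(d-3)I=\int_{p,q}D_p^{-2}D_q^{-1}=-A\,\partial A/\partial M^2$.

The first effect is proportional to the graviton exchange contribution to the vacuum energy (for related two-loop calculations see \cite{Epelbaum}). In de Donder gauge this is proportional to
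\be
\int_{p,q}\frac{\tau_{\mu\nu}\tau_{\mu\nu}-\tau^2/(d-2)}{k^2D_pD_q}=2M^2A^2+\frac{4(d-3)}{d-2}M^4I=0 .
\label{zero}
\ee

For the second effect, integrating out $\delta h$ gives the potential $-\frac12(\alpha_Hh/6)^2\int_k\langle\bar R\bar R\rangle/k^2$. The scalaron contribution to the correlator follows from the trace of the Einstein equation, $\bar R=-2T^\mu_{\ \mu}/[(d-2)M_P^2]$, and from $\langle T^\mu_{\ \mu}T^\nu_{\ \nu}\rangle=\frac12\int_p\tau^2/(D_pD_q)$. Therefore
\be
\delta m_H^2=-\frac{\alpha_H^2}{18(d-2)^2M_P^4}\int_{p,q}\frac{\tau^2}{k^2D_pD_q}=\frac{\alpha_H^2}{36}\,\frac{d+1}{d-3}\,\frac{M^2A^2}{M_P^4}.
\label{bare}
\ee

The leading singularity of $A^2$ is $(M^2/16\pi^2)^2(\mu/M)^{4\varepsilon}/\varepsilon^2$. Locality of the overall divergence requires the one-loop counterterm diagrams to contribute $-2(\mu/M)^{2\varepsilon}/\varepsilon^2$ in the same units. The sum contains the finite term $4\ln^2(\mu/M)$. At leading logarithmic order we thus find
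\be
m_H^2(M)-m_H^2(M_P)=\frac{5\alpha_H^2}{9}\,\frac{M^6}{(16\pi^2)^2M_P^4}\,\ln^2\frac{M_P}{M}\simeq8\times10^4\,\alpha_H^2\GeV^2 .
\label{main}
\ee

This can be checked directly in four dimensions. For $k\gg M$ the scalaron bubble contains $-\sqrt{1+4x}\,\ln(k^2/M^2)/16\pi^2$, with $x=M^2/k^2$. The double logarithm in eq(\ref{zero}) is fixed by the coefficient of $x^2$ in $(1+x)\sqrt{1+4x}$, which vanishes. That in eq(\ref{bare}) is fixed by the coefficient of $x^3$ in $(1-2x)^2\sqrt{1+4x}$, which is 20 and reproduces eq(\ref{main}).

For $\alpha_H=1$ the correction is about $(280\GeV)^2$, and
\be
\Delta\simeq10 .
\ee
Gravitons do regenerate direct Higgs--scalaron couplings, with coefficients of order $M^2/16\pi^2M_P^2$. These are the one-loop subdivergences of eq(\ref{bare}), so their leading effect is included. We have not calculated the single logarithm or the SM corrections to eq(\ref{main}). By power counting they are of relative order $1/L$ and $\ell L$, and the latter include the diagram of \cite{deGouvea}.

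\subsection{Vacuum stability}\label{VS}

If the Higgs quartic coupling turns negative at high scales, survival of the electroweak vacuum during inflation sets a lower limit on the non-minimal coupling \cite{Herranen}. Ref.~\cite{FHNR} quotes $\alpha_H>0.23$. This conflicts with $\alpha_H\simeq0$ and led its authors to require a top quark $2$--$3\sigma$ lighter than the measured value.

For $\alpha_H=1$ the limit is satisfied, the Higgs having mass squared $2H^2$ during inflation, where $H$ is the Hubble rate. Moreover a conformally coupled Higgs is not excited at tree level by the subsequent scalaron oscillations. This reason for requiring a light top quark therefore disappears.

\subsection{Reheating}\label{RH}

For $\kappa=b=c=0$ the scalaron has no appreciable decays to the SM. We give two ways to reheat without restoring the tuning. The temperatures are sudden decay estimates, with $T$ defined by $H=3.4\,T^2/M_P$.

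The first keeps $\kappa=0$ and adds a real singlet $s$, minimally coupled in the Jordan frame,
\be
\mathcal L_s=-\frac12(\partial s)^2-\frac12m_s^2s^2-a\,s\,|\cH|^2 .
\ee
Both the scale symmetry and the shift symmetry of $s$ are broken only softly. The shift symmetry forbids a mass of order $K$ for $s$. The singlet reaches the Higgs only through $a$ or through gravitons, so that, as for any super-renormalisable portal \cite{deGouvea}, its leading effect is
\be
\delta m_H^2\simeq-\frac{a^2}{8\pi^2}\ln\frac{M_P}{m_s}.
\ee
For $a=10$ GeV and $m_s=10^6$ GeV this is only $-(6\GeV)^2$.

In the Einstein frame the kinetic term is $-\frac12e^{-2\sigma}(\partial s)^2$, and the scalaron decays with the usual rate for a minimally coupled scalar \cite{Panin},
\be
\Gamma(\chi\to ss)=\frac{M^3}{192\pi M_P^2}\simeq9\GeV .
\label{rate}
\ee
Radiation domination begins at $T_\chi\simeq2.5\times10^9$ GeV. The singlets have momentum $p\simeq MT/2T_\chi$ and decay to Higgs pairs at the time dilated rate $a^2/8\pi p$. Equating this to $H$ gives
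\be
T_{reh}\simeq8\times10^4\,(a/10\GeV)^{2/3}\GeV .
\ee
For the parameters above $p\gg m_s\gg T$ at that time, so the singlets are still relativistic and the decay is not blocked by thermal masses. A condensate of the size left by inflationary fluctuations, $s\sim10^{14}$ GeV, decays while carrying about $10^{-6}$ of the energy.

The expansion history therefore differs from that of standard Starobinsky inflation only because the scalaron has one scalar decay channel rather than four. This changes $N_*$ by $-\frac16\ln4\simeq-0.2$ and the spectral index by about $-2\times10^{-4}$. The standard predictions are retained, including their tension with the ACT data \cite{ACT}.

The second way needs no new field. A small $\kappa$ is radiatively stable because $\kappa=0$ restores a symmetry. It lets the scalaron decay to gauge bosons through the anomaly, as studied for $\kappa=1$ in \cite{Tokareva}. From eq(\ref{local}), with $N_i=(1,3,8)$,
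\be
\Gamma=\frac{\kappa^2M^3}{96\pi M_P^2}\sum_iN_i\Big(\frac{\beta_{g_i}}{g_i}\Big)^2\simeq0.03\,\kappa^2\GeV,\qquad T_{reh}\simeq1.5\times10^8\,\kappa\GeV .
\ee
Adding eqs(\ref{kappa}) and (\ref{main}) gives, at fixed $M$,
\be
\Delta\simeq10+\big(T_{reh}/10^5\GeV\big)^2 .
\ee
In this case reheating at $10^5$ GeV lowers $N_*$ by between 3 and 4. That lowers the spectral index, and it raises $M$ by about 7\% and eq(\ref{main}) by about 50\%.

\subsection{Dilaton abundance}\label{DA}

The model of eq(\ref{Jordan}) has no dilaton and produces no dark radiation. In the extension of Section \ref{ext} the dilaton is almost minimally coupled, so the scalaron decays to dilaton pairs at the rate of eq(\ref{rate}). At $\alpha_H=1$ this exceeds the SM rate by a factor of about 300 even for $\kappa=1$, and it equals the rate into singlets. Dark radiation is then overproduced, a danger noted in \cite{Tokareva2}. The conformal point thus favours soft breaking of the scale symmetry by the Einstein--Hilbert term over spontaneous breaking with a massless dilaton.

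\section{Conclusions}

We have calculated the leading scalaron corrections to the Higgs mass at conformal coupling, where the one-loop term vanishes. With a subtraction scale that is constant in the Jordan frame, the trace anomaly gives $\Delta\gtrsim3\times10^5$ for any non-minimal coupling. This is much better than the $\Delta\gtrsim10^9$ found near minimal coupling, but it is not natural. With a subtraction scale that respects the scale symmetry of the $R^2$ term, the $M^4/M_P^2$ corrections vanish at conformal coupling to all orders in the SM couplings. Graviton exchange then leaves $\Delta\simeq10$, to be compared with the tuning of one part in $10^{3-4}$ in $\alpha_H$, or $\Delta\sim10^{6-8}$, of \cite{FHNR}.

The same choice meets the inflationary stability limit on the non-minimal coupling. A softly coupled singlet can reheat the Universe while leaving the predictions of Starobinsky inflation essentially unchanged.

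These results concern radiative stability below the Planck scale. They assume an ultraviolet completion that generates neither a large Higgs mass nor direct Higgs--scalaron couplings much above their radiative size. We have not constructed such a completion, and the cosmological constant remains tuned.

\end{document}
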